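# Optimal information-cost rates for the thermometry of light by adaptive photon subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-selection cannot raise the Quantum Fisher Information, but it can lower the price paid for it. Frigerio, Olivares and Paris gave an example in which subtracting a photon from a thermal state yields more information on its temperature, per unit cost, than direct photon counting. We study the optimum over all adaptive protocols built from passive optics, on-off detectors and arbitrary single-mode measurements, acting on any number of copies. For every temperature and all costs, we determine up to universal constants the overhead of the best protocol with respect to an ideal, free measurement. At high temperature the optimum is reached by repeating photon subtraction and remixing the copies, which concentrates the light in an arbitrarily small fraction of the modes. For protocols acting on one copy at a time we also find the exact leading constant when on-off detection is cheap. At the costs of the original example, two on-off detectors improve its rate by at least one third at every temperature.

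## 1. Introduction and motivation

The precision of a local estimate is limited by the Quantum Fisher Information (QFI) [1]. For a thermal mode with mean photon number $\lambda$, which we use as the temperature parameter, the QFI is $\mathcal Q=1/[\lambda(1+\lambda)]$ and is attained by photon counting. Post-selection cannot exceed this value [2]. It may still pay off when the final measurement is expensive, and the relevant figure of merit is then the Fisher Information (FI) per unit cost [3].

Frigerio, Olivares and Paris [4] applied this idea to thermal light. They tap the beam onto an on-off detector and make the expensive measurement only after a click. For one choice of costs they show numerically that this beats direct counting at low enough temperature, and they leave aside the question of the best strategy. Later work on information compression treats pure states, noisy versions of them, and a class of rank-deficient mixed states [5–7]. Restricted thermometry has been studied for Gaussian and coarse-grained measurements [8–10], and adaptive tapping has been used to improve photon-number estimates [11]. We know of no earlier solution of the cost optimization posed by [4].

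In this paper we give matching upper and lower bounds for it. Let $C_P$, $C_S$ and $C_M$ be the costs of a copy, of an on-off detection and of an arbitrary single-mode measurement. Put $c_S=C_S/C_P$ and $c_M=C_M/C_P$, and write the information-cost rate as

$$\mathcal R=\frac{\mathcal Q}{C_P(1+\Delta)} .\tag{1}$$

We call $\Delta$ the *overhead*. Direct counting has $\Delta=c_M$, and the overhead of the protocol of [4] also grows linearly with $c_M$. Our main result is that, for all $\lambda,c_S,c_M>0$, the least overhead satisfies

$$\Delta_{\rm opt}\asymp\min\left\{c_M,\ c_S+\left(c_S+\sqrt{\frac{c_S}{\lambda(1+\lambda)}}\right)\ln\left(1+\min\{\lambda,c_S^{-1/2}\}\right)\right\}.\tag{2}$$

Here $\lesssim$ denotes an inequality up to a universal constant, and $\asymp$ means that it holds in both directions. We also show that both feed-forward and interference between copies are needed to reach (2).

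## 2. Photon subtraction networks acting on thermal states

Throughout, $q=\lambda/(1+\lambda)$ and $\sigma^2=\lambda(1+\lambda)=1/\mathcal Q$.

### 2.1 Protocols and costs

A *protocol* acts on $M$ copies of the thermal state in a bounded number of steps. At each step the remaining light, together with vacuum modes, crosses a passive interferometer. One output mode is then consumed in one of three ways:

1. by an on-off detection, at cost $C_S$;
2. by a *full measurement*, meaning any POVM, at cost $C_M$;
3. by being discarded, at no cost.

All the light is eventually consumed. As in [4], passive optics and feed-forward are free. The settings may depend on earlier outcomes, on random numbers, and on a working value of $\lambda$ that is held fixed when derivatives are taken. Detectors are ideal except in Section 5.4. An efficiency $\epsilon$ common to all of them merely replaces $\lambda$ by $\epsilon\lambda$.

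Let $Y$ be the complete record and $\mathcal F=(1-\delta)\mathcal Q$ its FI per copy. Let $K$ and $p$ be the mean numbers of on-off detections and of full measurements per copy. Then $\mathcal R=\mathcal F/(C_P+KC_S+pC_M)$, so that

$$\Delta=\frac{\delta+Kc_S+pc_M}{1-\delta}\ \ge\ \delta+Kc_S+pc_M .\tag{3}$$

The input is a mixture of coherent states $|\alpha\rangle$, $\alpha\in\mathbb C^M$, with density $(\pi\lambda)^{-M}e^{-I/\lambda}$, where $I=|\alpha|^2$. Given $\alpha$, step $j$ consumes a coherent state of amplitude $v_j^\dagger\alpha$ and intensity $\mu_j=|v_j^\dagger\alpha|^2$. The vector $v_j$ is fixed by the earlier record, and $\sum_jv_jv_j^\dagger=\mathbb I$.

The score of $Y$ is $(\mathbb E[I|Y]-M\lambda)/\lambda^2$, and ${\rm Var}\,I=M\lambda^2$. Therefore

$$\delta=\frac{\mathbb E\,{\rm Var}(I|Y)}{Mq\lambda^2}-\frac1\lambda .\tag{4}$$

When all outcomes are functions of photon counts we can also use the total photon number $n$. It is a sufficient statistic with score $(n-M\lambda)/\sigma^2$, so

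$$\delta=\frac{\mathbb E\,{\rm Var}(n|Y)}{M\sigma^2}.\tag{5}$$

### 2.2 Conditional states

For a matrix $B>0$, we say that a complex random vector $w$ has *type $B$* if its density is proportional to $e^{-w^\dagger Bw}\sum_k|\Phi_k(w)|^2$ with entire functions $\Phi_k$. Translations preserve the type. Conditioning on an affine subspace replaces $B$ by its restriction.

Every POVM element satisfies $\langle z|E|z\rangle=e^{-|z|^2}\sum_k|\phi_k(z)|^2$ with entire $\phi_k$, and so do the densities of continuous outcomes. Observing step $j$ therefore turns type $B$ into type $B+v_jv_j^\dagger$. We need two properties of a vector of type $B$.

**(P1)** $|z_0+v^\dagger w|^2$ stochastically dominates an exponential variable of mean $v^\dagger B^{-1}v$.

**(P2)** ${\rm Var}\,|w|^2\ge\mathbb E[w^\dagger B^{-1}w]\ge{\rm Tr}\,B^{-2}$.

To prove them, take coordinates $\beta$ in which the Gaussian factor is $e^{-|\beta|^2}$ and expand the $\Phi_k$ in power series. Integration over the phases removes the cross terms. The variables $|\beta_i|^2$ are thus a mixture of independent Gamma variables with integer shapes $k_i\ge1$.

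For (P1), translate and rotate so that $z_0+v^\dagger w=(v^\dagger B^{-1}v)^{1/2}\beta_1$. For (P2), use the eigenbasis of $B$, with eigenvalues $b_i$. Given the shapes, the variance of $|w|^2$ and the mean of $w^\dagger B^{-1}w$ both equal $\sum_ik_i/b_i^2$.

### 2.3 The first-photon record

An on-off detector learns nothing after its first photon. As in adaptive absorption [12], we write its click probability as $1-e^{-\mu}=\int_0^1\mu e^{-s\mu}ds$. Let $s_j=\min\{1,E_j/\mu_j\}$, with $E_j$ independent unit exponentials, so that a click means $s_j<1$. Put $s_j=1$ for full measurements and $s_j=0$ for discarded modes.

Let $Y'$ be $Y$ together with the $s_j$. Given $Y'$, the vector $\alpha$ has type

$$B=\lambda^{-1}\mathbb I+\sum_js_jv_jv_j^\dagger .\tag{6}$$

For an on-off step, the mean of $s_j\mu_j$ given $\mu_j$ is $1-e^{-\mu_j}\le\min\{1,2\mu_j/(2+\mu_j)\}$. Enlarging the record can only lower the mean conditional variance in (4).

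## 3. Limits to the Fisher Information

### 3.1 Saturation of the detectors

Write (6) as $B=q^{-1}\mathbb I-U$, with $U=\sum_j(1-s_j)v_jv_j^\dagger$. Then $B^{-1}\ge q\,\mathbb I+q^2U$, and (P2) with (4) gives

$$\delta\ge\frac G{\sigma^2},\qquad G:=\frac1M\,\mathbb E\Big[\sum_{\text{on-off}}\frac{\mu_j^2}{2+\mu_j}+\sum_{\text{discarded}}\mu_j\Big].\tag{7}$$

Let $a$ be the mean number of photons per copy that are discarded or sent to on-off detectors. By the Cauchy–Schwarz inequality,

$$G\ge\frac{a^2}{2K+a}.\tag{8}$$

### 3.2 Photons that must be absorbed

A protocol could try to make $a$ small by steering all the light into a few fully measured modes. This is limited by

$$a\ge(1-p)\ln(1+\lambda).\tag{9}$$

To see this, use the original record and regard discarding as a POVM with one outcome. After $j$ steps, $\alpha$ has type $B_j=\lambda^{-1}\mathbb I+\sum_{i\le j}v_iv_i^\dagger$. Put $x_j=v_j^\dagger B_{j-1}^{-1}v_j\le\lambda$. By (P1),

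$$\mathbb E[\mu_j|\text{past}]\ge x_j\ge\ln(1+x_j)=\ln\det B_j-\ln\det B_{j-1}.$$

The increments on the right sum to $M\ln(1+\lambda)$, and each full measurement accounts for at most $\ln(1+\lambda)$. This proves (9).

### 3.3 High temperatures

The previous bounds vanish as $\lambda\to\infty$. In that regime we use instead, for $p<1$,

$$\delta\ge(1-p)\,e^{-2K/(1-p)}-\frac1\lambda .\tag{10}$$

Add to $Y'$ the exact amplitude $v_j^\dagger\alpha$ of each fully measured mode. Then $\alpha=\alpha_0+w$, where $w$ lies in a known subspace $W$ and $\alpha_0\perp W$ is known. The vector $w$ has type $B_W$, the restriction to $W$ of the current matrix (6). We follow $\mathcal L=\ln\det(\lambda B_W)$, which starts at zero.

A full measurement either leaves $W$ unchanged or replaces it by a hyperplane. Since $\lambda B_W\ge\mathbb I$, eigenvalue interlacing shows that $\mathcal L$ does not increase.

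An on-off detection increases $\mathcal L$ by $\ln(1+s_jx_j)$, where now $x_j=v_j^\dagger B_W^{-1}v_j$ with $v_j$ projected on $W$. We have $s_j\le E_j/\mu_j$. By (P1), the mean increase is therefore at most

$$\mathbb E\ln(1+E/E')=\int_0^\infty\frac{\ln(1+r)}{(1+r)^2}\,dr=1,$$

where $E,E'$ are independent unit exponentials.

At the end, $\mathbb E\mathcal L\le MK$ and $\mathbb E\dim W\ge M(1-p)$. If $e^{l_i}$ are the eigenvalues of $\lambda B_W$, then (P2) and Jensen's inequality give

$$\mathbb E\,{\rm Var}(I|Y)\ge\lambda^2\,\mathbb E\sum_ie^{-2l_i}\ge M\lambda^2(1-p)\,e^{-2K/(1-p)} .$$

Equation (10) follows from (4) and $q<1$.

### 3.4 One copy at a time

For $M=1$ and $p\le1/8$ we have the stronger bound

$$\delta\ge\frac q{24(1+K)} .\tag{11}$$

Let $A$ be the event that no full measurement is made, and let $J=\mathbb E[I1_A]$. By Cauchy–Schwarz, $J\ge\lambda(1-\sqrt{2p})\ge\lambda/2$.

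Here $B\le1/q$ is a number, and $\mathbb E[IB1_A]\le1+K$ by Section 2.3. Using (P2) and Cauchy–Schwarz again,

$$\mathbb E\,{\rm Var}(I|Y)\ge\mathbb E[I/B]\ge\frac{J^2}{1+K}+q(\lambda-J).$$

Thus $\delta\ge1/[4(1+K)]-1/\lambda$, which implies (11) when $\lambda\ge8(1+K)$. For smaller $\lambda$, use $a\ge J$ in (7) and (8). This gives $\delta\ge q/(8K+2\lambda)$, which again implies (11).

### 3.5 Counting the copies used

The input modes orthogonal to all the vectors $v_j$ measured so far are still independent and thermal. Each measurement enlarges the span of these vectors by at most one dimension. Any protocol can therefore be simulated by drawing at most one fresh copy per measurement.

Drawing a copy on an event of probability $\pi_0$ adds $\pi_0\mathcal Q$ to the QFI of the record and the stored light. No other operation increases that QFI. Hence $1-\delta\le K+p$, and (3) gives

$$\Delta\ge\min\{c_S,c_M\}.\tag{12}$$

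## 4. Cost-effective measurement strategies

### 4.1 Subtracting until the detector stays dark

Cut one copy into $L>\lambda$ equal slices and send them, one after another, to on-off detectors. Stop at the $r$-th no-click, or when the slices run out. This is a truncated form of inverse binomial sampling [13]. With $b=L/\lambda>1$, we show that

$$K\le\frac{rb}{b-1},\qquad\delta\le\frac b{b+r}+\frac q{L-\lambda}.\tag{13}$$

If we never stop early, then $K=L$ and only the last term of the bound on $\delta$ is present.

The intensity $\mu=I/L$ of a slice is exponential with rate $b$. The bound on $K$ follows from $K\le r\,\mathbb Ee^\mu$.

After $c$ clicks and $r'$ no-clicks, the density of $\mu$ is proportional to $e^{-(b+r')\mu}(1-e^{-\mu})^c$. This is the law of a sum of independent exponentials with rates $b+r',\dots,b+r'+c$. By (4), $q\lambda^2\delta$ is the mean of

$$D={\rm Var}(I|Y)-q\,\mathbb E[I|Y].$$

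All the rates are at most $b+L=L/q$, so $D\ge0$.

On the records that stop early, all rates are at least $b+r$. Hence ${\rm Var}(I|Y)\le L\,\mathbb E[I|Y]/(b+r)$, and these records contribute at most $(L-r)/[\lambda(b+r)]\le b/(b+r)$ to $\delta$.

The other records are among those of the protocol that never stops early. For that protocol, use $y^{-2}\le(1-\frac1{b+L})\frac1{y(y-1)}$ for each rate $y$. The sum telescopes to

$${\rm Var}(\mu|Y)\le\frac{b+L-1}{(b+L)^2}\cdot\frac{c+1}{b+r'-1}=\frac{b+L-1}{(b+L)^2}\,\mathbb E[e^\mu-1|Y].$$

Since $\mathbb E[e^\mu-1]=1/(b-1)$, we get $\mathbb ED\le q^2\lambda/(b-1)$. This is the last term in (13).

### 4.2 Sorting many copies

A click leaves a thermal mode brighter, and its absence leaves it dimmer. Photonic Maxwell demons exploit this to create an energy imbalance [14]. We iterate the effect, in a way reminiscent of channel polarization [15], and control the information lost in the process.

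Fix a threshold $\lambda_c\in[1,\lambda)$ and integers $L,d\ge1$, with either $\lambda_c=1$ or $L=1$. The modes are divided into groups labelled by the nodes $\nu$ of a binary tree. Each node has a nominal occupation $\lambda_\nu$, equal to $\lambda$ at the root. A group is first mixed by a Haar-random interferometer and then treated as follows.

1. If $\lambda_\nu\le\lambda_c$, each mode is split equally among $L$ on-off detectors.
2. Otherwise, if $\nu$ has depth $d$, each mode is photon-counted.
3. Otherwise, a fraction $1/\lambda_\nu$ of each mode is split equally among $L$ on-off detectors. Modes with no click form the group $\nu0$ and the others form the group $\nu1$. Their nominal occupations are $\lambda_{\nu0}=(\lambda_\nu-1)/2$ and $\lambda_{\nu1}=3(\lambda_\nu-1)/2$.

Put $\ell=1+\ln(\lambda/\lambda_c)$. We claim that, by taking $d$ and then $M$ large, we can make $p$ arbitrarily small while

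$$K\lesssim\ell L,\qquad\delta\lesssim\frac{\ell\,\lambda_c^2}{L\sigma^2}.\tag{14}$$

*One subtraction.* Tap a fraction $t$ of a thermal mode of mean $\theta$, and put $x=t\theta$. A click has probability $x/(1+x)$. The transmitted mean intensities without and with a click are

$$\frac{(1-t)\theta}{1+x}\qquad\text{and}\qquad(1-t)\theta\Big(1+\frac1{1+x}\Big).$$

For $t=1/\lambda_\nu$ and $\theta=\lambda_\nu$, the two branches are equally likely and have the nominal occupations. The logarithmic derivatives of the two means with respect to $\theta$ are $\kappa_0=1/2$ and $\kappa_1=5/6$. In each branch, the variance of the intensity is at most its squared mean.

*Size of the tree.* Let $\omega_\nu=2^{-{\rm depth}(\nu)}$. Along a random branch, each step multiplies $\lambda_\nu$ by less than $1/2$ or less than $3/2$, with equal probabilities. Apply Markov's inequality to $\sqrt{\lambda_\nu}$. The probability of still being above $\lambda_c$ at depth $j$ is at most $\sqrt{\lambda/\lambda_c}\,\rho^j$, where $\rho=(\sqrt{1/2}+\sqrt{3/2})/2<0.97$. Hence $\sum_\nu\omega_\nu\lesssim\ell$ uniformly in $d$, and the total weight of the photon-counted nodes tends to zero as $d\to\infty$.

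*Unrecorded photons.* Let $X$ be the number $k$ of photons entering one array of $L$ detectors, minus the number of clicks. For a thermal beam of mean $\bar n$ we have $\mathbb EX=\bar n^2/(L+\bar n)$, and nominally $\bar n\le\lambda_c$ at every array.

If $L=1$, then $\mathbb EX^2\le\mathbb E\,k(k-1)=2\bar n^2$. In general $X$ is at most the number of photon pairs that share a detector, so $\mathbb EX^2\le\mathbb E\binom k2^2/L$. In both allowed cases, $\mathbb EX^2\le S^2$ for some $S^2\lesssim\lambda_c^2/L$.

Let $\chi_\nu(\theta)$ be the mean of $X$ when a thermal mode of mean $\theta$ enters node $\nu$, with $X=0$ in case 2. The formula for $\mathbb EX$ gives $0\le\lambda_\nu\chi_\nu'(\lambda_\nu)\le2S$.

*Fluctuations.* Fix $d$ and let $M\to\infty$. Let group $\nu$ have $M_\nu$ modes and intensity $\theta_\nu$ per mode. After mixing, its intensities are distributed as $\theta_\nu u_i/\bar u$, where the $u_i$ are fresh unit exponentials with average $\bar u$.

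Consider a quantity $Z$ attached to each mode, and let $\Phi$ be its conditional mean as a function of the intensity. For the quantities used below, $\Phi$ is smooth, and its derivatives and the conditional moments of $Z$ are polynomially bounded. Taylor expansion gives

$$\sum_i\Phi(\theta u_i/\bar u)=\sum_i\big[\Phi(\theta u_i)-(u_i-1)\,{\rm Cov}(\Phi(\theta u),u)\big]+O_P(1).$$

Apply the central limit theorem to this sum and, given the intensities, to the detection noise. Then

$$\sum_iZ_i=M_\nu\,\mathbb E_{\theta_\nu}Z+\sqrt{M_\nu}\,\xi,\tag{15}$$

where $\mathbb E_\theta$ is the thermal average. Given all earlier stages, $\xi$ tends to a fixed centred Gaussian whose variance is at most the thermal variance of $Z$. The same holds jointly for several quantities.

By induction down the tree, $M_\nu/M\to\omega_\nu$ and $\theta_\nu\to\lambda_\nu$ in probability. The noises of different nodes are asymptotically independent. Together with the size of the tree, this proves the claims on $K$ and $p$.

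Put $e_\nu=M_\nu(\theta_\nu/\lambda_\nu-1)/\sqrt M$, which at the root tends to a standard Gaussian. For $h=0,1$, apply (15) to the indicator of branch $h$ multiplied by (transmitted intensity$/\lambda_{\nu h}-1$). This yields

$$e_{\nu h}=\tfrac12\kappa_he_\nu+\sqrt{\omega_\nu}\,\xi_{\nu h}+o_P(1),$$

where $\xi_{\nu h}$ has limiting variance at most $1/2$.

Now estimate $n$ by

$$\hat n=\text{counted photons}+\text{clicks}+\sum_\nu M_\nu\chi_\nu(\lambda_\nu).$$

Applying (15) to $X$ gives

$$\frac{n-\hat n}{\sqrt M}=\sum_\nu\Big[\lambda_\nu\chi_\nu'(\lambda_\nu)\,e_\nu+\sqrt{\omega_\nu}\,\zeta_\nu\Big]+o_P(1),$$

where $\zeta_\nu$ has limiting variance at most $S^2$.

Since $(\kappa_0+\kappa_1)/2=2/3$, a fluctuation created at one node enters $\sum_\nu e_\nu$ with total coefficient at most $\sum_j(2/3)^j=3$. The initial fluctuation therefore contributes at most $36S^2$ to the limiting variance. Node $\nu$ contributes at most $\omega_\nu(S+12S/\sqrt2)^2\le90\,\omega_\nu S^2$. So $(n-\hat n)/\sqrt M$ tends in law to a centred Gaussian of variance $\lesssim\ell S^2$.

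To pass to mean squares, clip $\hat n$ to within $H\sqrt M$ of $M\lambda$. The squared error of the clipped estimator, divided by $M$, is at most

$$2\min\Big\{\frac{(n-\hat n)^2}M,\,4H^2\Big\}+2\Big(\frac{|n-M\lambda|}{\sqrt M}-H\Big)_+^2 .$$

The fourth moment of $(n-M\lambda)/\sqrt M$ is bounded in $M$. Letting $M\to\infty$ and then $H\to\infty$ gives $\limsup\mathbb E\,{\rm Var}(n|Y)/M\lesssim\ell S^2$. By (5), this completes the proof of (14).

## 5. Information-cost rate

Let $\Delta_{\rm opt}$ be the infimum of the overhead over all protocols. Let $\Delta_1$ be the infimum over those with $M=1$, and $\Delta_{\rm na}$ the infimum over non-adaptive protocols with any $M$. Direct counting shows that all three are at most $c_M$.

### 5.1 Single copies

**Result 1.** *For all $\lambda,c_S,c_M>0$,*

$$\tfrac18\min\{c_M,\,c_S+\sqrt{qc_S}\}\le\Delta_1\le15\min\{c_M,\,c_S+\sqrt{qc_S}\}.\tag{16}$$

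*Lower bound.* If $p>1/8$ or $c_M\le c_S$, it follows from (3) or (12). Otherwise $\Delta\ge c_S$, and (11) gives

$$2\Delta\ge\delta+(1+K)c_S\ge2\sqrt{qc_S/24}.$$

Hence $6\Delta\ge c_S+\sqrt{qc_S}$.

*Upper bound.* One detector receiving a thermal beam of mean $x\le\lambda$ gives $\lambda^2\mathcal F=x/(1+x)^2$. With $x=\min\{1,\lambda\}$ this yields $1/(1-\delta)\le1+3q$, so $\Delta\le3q+4c_S$. That suffices when $q\le25c_S$.

Otherwise let $k=\lceil\sqrt{q/c_S}\rceil\ge6$ and use Section 4.1.

- If $\lambda\le k$, take $L=2k$ and never stop early.
- If $\lambda>k$, take $L=\lceil2\lambda\rceil$ and $r=k$. Then $2\le b\le13/6$ and $q>6/7$.

In both cases $K\le2k$ and $\delta\le\min\{4q/k,1/2\}$. By (3), $\Delta\le12\sqrt{qc_S}+4c_S$. ∎

### 5.2 Arbitrary protocols

**Result 2.** *Equation (2) holds for all $\lambda,c_S,c_M>0$.*

A protocol with $p>1/2$ has $\Delta\ge c_M/2$, so for the lower bounds we assume $p\le1/2$. For the upper bounds based on (14), we choose $p\le c_S/c_M$. Put $\Lambda=\ln(1+\lambda)$.

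*Case $c_S\sigma^2\le1$.* The second entry of the minimum in (2) is of order $c_S+\Lambda\sqrt{c_S}/\sigma$.

From (7)–(9), $\delta\ge\Lambda^2/[\sigma^2(8K+2\Lambda)]$. Therefore

$$\Delta+\frac{c_S\Lambda}4\ge\delta+c_S\Big(K+\frac\Lambda4\Big)\ge\frac\Lambda\sigma\sqrt{\frac{c_S}2}.$$

Since $c_S\le\sqrt{c_S}/\sigma$, we get $\Delta\ge0.45\,\Lambda\sqrt{c_S}/\sigma$. Together with (12), this is the lower bound.

For the upper bound, use (14) with $\lambda_c=1$ and $L=\lceil1/(\sigma\sqrt{c_S})\rceil$. Both $Kc_S$ and $\delta$ are then $\lesssim\Lambda\sqrt{c_S}/\sigma\le\Lambda/\sigma^2$. In particular $\delta\le1/2$ when $\lambda$ exceeds a universal constant, and (3) applies. Below that constant, $\sqrt q=\lambda/\sigma\lesssim\Lambda/\sigma$ and (16) suffices.

*Case $c_S\sigma^2>1$.* If $c_S$ is at least a small universal constant $c_0$, the second entry is of order $c_S$, and the claim follows from (12) and (16). Otherwise $\lambda\ge\sigma/2>1/(2\sqrt{c_S})$, and the second entry is of order $c_S\ln(1/c_S)$.

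If $K\ge\frac1{16}\ln(1/c_S)$, the lower bound follows from (3). If not, (10) gives

$$\delta\ge\tfrac12c_S^{1/4}-2c_S^{1/2}\ge c_S\ln(1/c_S)$$

for $c_0$ small enough.

For the upper bound, use (14) with $L=1$ and $\lambda_c=\sigma\sqrt{c_S}\in(1,\lambda)$. Then $\ell\le1+\frac12\ln(1/c_S)$, and both $Kc_S$ and $\delta$ are $\lesssim\ell c_S$. For small $c_0$ we have $\delta\le1/2$, and (3) concludes the proof. ∎

### 5.3 Exact constants for cheap on-off detection

**Result 3.** *Fix $\lambda$ and $c_M$, and let $c_S\to0$. Then*

$$\Delta_1\sim\frac{\Gamma(\lambda)}\sigma\sqrt{2c_S},\qquad\Delta_{\rm na}\sim\frac{\sqrt2\,\lambda}\sigma\sqrt{2c_S},\qquad\Gamma(\lambda):=\sum_{k\ge1}\sqrt{1+\tfrac1k}\;q^k .\tag{17}$$

Since $\lambda<\Gamma(\lambda)<\sqrt2\lambda$, conditioning on earlier clicks is strictly useful at every temperature.

For the proof, picture one copy as the interval $[0,1]$, on which photons form a Poisson process of rate $I$. Successive steps consume successive subintervals, of lengths $t_j$. Let $N_y$ be the number of photons in $[0,y]$. Given the process up to $y$, the variable $I$ is Gamma with shape $N_y+1$ and rate $y+1/\lambda$. Its conditional root mean square is

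$$Z_y=\frac{\sqrt{(N_y+1)(N_y+2)}}{y+1/\lambda}.$$

This is the square root of a martingale, hence a supermartingale. As $N_y$ is thermal with mean $\lambda y$, the substitution $z=\lambda y/(1+\lambda y)$ gives $\int_0^1\mathbb EZ_y\,dy=\Gamma$.

*Lower bounds.* Near-optimal protocols have $\Delta\to0$, so $G\to0$ and $p\to0$. For each step before the first full measurement, let $x_j=t_jZ_y$, with $y$ the start of its subinterval. Conditionally on the process up to $y$,

$$\mathbb E\frac{\mu_j^2}{2+\mu_j}\ge\frac{(\mathbb E\mu_j^2)^2}{2\,\mathbb E\mu_j^2+\mathbb E\mu_j^3}\ge\frac{x_j^2}{2+3x_j},\qquad x_j\le\sqrt2\,\mathbb E\mu_j .$$

Let $\Xi$ be the mean sum of the $x_j$ over these on-off steps. By Cauchy–Schwarz, $G\ge\Xi^2/(2K+3\Xi)$.

The supermartingale property bounds the mean of $\int Z_y\,dy$ over each subinterval by $x_j$. Discarded subintervals contribute at most $\sqrt2G$ to $\Gamma$. The light remaining at the first full measurement contributes at most $\sqrt2\cdot\lambda\sqrt{2p}$. Thus $\Xi\ge\Gamma-o(1)$, and so $GK\ge\Gamma^2/2-o(1)$. Now

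$$\Delta\ge G/\sigma^2+Kc_S\ge2\sqrt{GKc_S}/\sigma$$

gives the lower bound on $\Delta_1$.

In a non-adaptive protocol, $\mu_j$ is exponential with mean $x_j=\lambda|v_j|^2$, so $\mathbb E[\mu_j^2/(2+\mu_j)]\ge2x_j^2/(2+3x_j)$. The on-off values of $x_j$ sum to at least $\lambda(1-p)-G$ per copy. The same argument gives $GK\ge\lambda^2-o(1)$.

*Upper bounds.* For $\Delta_{\rm na}$, use $L\sim\sqrt{q/c_S}$ equal slices in Section 4.1, without early stopping.

For $\Delta_1$, fix a small $h>0$. At position $y$, after $c$ clicks, send to the detector the slice

$$t=\min\left\{1-y,\ \frac{h\,(y+1/\lambda)}{\sqrt{(c+1)(c+2)}}\right\}.$$

All slices are shorter than $h/q$. Almost surely, for small $h$ no two photons share a slice, and then $c=N_y$ at the slice boundaries. Hence

$$h\times(\text{number of slices})\to\int_0^1Z_y\,dy,\qquad\frac1h\sum_jt_j^2\to\int_0^1\frac{dy}{Z_y}.$$

These quantities are bounded by $h+\lambda(n+2)$ and by $1/q$. Dominated convergence gives $K\sim\Gamma/h$ and $\mathbb E\sum_j\mu_j^2\sim h\int_0^1\mathbb E[I^2/Z_y]\,dy=h\Gamma$.

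Let $X$ be $n$ minus the number of clicks. Then $\mathbb EX\le\frac12\mathbb E\sum_j\mu_j^2$. Also, $X$ is at most the number of photon pairs closer than $h/q$, so $\mathbb E[X(X-1)]=O(h^2)$. By (5), $\sigma^2\delta\le\mathbb EX^2\le h\Gamma/2+o(h)$. The choice $h=\sigma\sqrt{2c_S}$ attains (17). ∎

### 5.4 Comparison with a single subtraction

The example of [4] has $C_P=1$, $C_S=1/2$ and $C_M=10$, with on-off efficiency $\epsilon=0.99$ and transmittance $0.95$. The transmitted beam is measured fully after a click, and by a second on-off detector otherwise. Call its rate $\mathcal R_{ps}$. The rate of direct counting is $\mathcal R_0=\mathcal Q/11$.

**Result 4.** *At these costs and for every $\lambda$, a protocol with at most two on-off detectors of efficiency $0.99$ has $\mathcal R\ge\frac43\mathcal R_{ps}$ and $\mathcal R\ge2\mathcal R_0$. This holds whichever full measurement is used in $\mathcal R_{ps}$.*

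Put $z=\epsilon\lambda$ and $x=z/20$, and let $\wp=1/(1+x)$ be the no-click probability. Given a click, $I$ is a sum of independent exponentials with means $\lambda$ and $\wp\lambda$. Given $n$, it is Gamma with shape $n+1$ and scale $q$. The FI of any measurement after a click is therefore at most

$$\frac{{\rm Var}(n|\text{click})}{\sigma^4}=\frac{\lambda^2(1+\wp^2)-q\lambda(1+\wp)}{\lambda^4}\le\frac{q(1+\wp^2)}{\lambda^2}.$$

Adding the FI of the two on-off detectors, we obtain

$$\lambda^2\mathcal R_{ps}\le\frac N{2+9.5(1-\wp)},\qquad N=\wp(1-\wp)+\frac{0.95\,\wp^2z}{(1+z)^2}+q(1-\wp)(1+\wp^2).\tag{18}$$

*For $\lambda\le1$*, use $q(1+z)\le\lambda$ to find

$$\frac{(1+z)^2}zN\le\wp\Big[1+x(1+z)\Big(\wp+\frac{1+\wp^2}{0.99}\Big)\Big]\le\wp(1+5.75x)=\frac{2+9.5(1-\wp)}2 .$$

The coefficient of $x$ inside the square brackets increases with $z$ on this range and is below $5.74$ at $z=0.99$. Thus $\lambda^2\mathcal R_{ps}\le z/[2(1+z)^2]$. One detector on the whole beam gives $\lambda^2\mathcal R=z/[1.5(1+z)^2]$, which proves both claims.

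*For $\lambda\ge1$*, use $1+\wp^2\ge2\wp$ and $1-q\ge0.99/(1+z)$ to find

$$N\le1-\wp^3+\wp^2\,\frac{17.02x-39.6x^2}{(1+20x)^2}.$$

Subtract the right-hand side from $0.14\,[2+9.5(1-\wp)]$ and multiply by $(1+x)^3(1+20x)^2$. The result is

$$(0.28-6.65x+40x^2)+x^2(30.648-154.67x+224.4x^2)+244x^2(x-0.4)^2(x+0.8).$$

Both quadratics have negative discriminant, so $\lambda^2\mathcal R_{ps}\le0.14$.

Now tap a detected mean photon number $x_1=0.6$. Only after a click, tap a further $x_2=0.39$. This is possible because $z\ge0.99$. With $P=(1+x_1)/[(1+x_2)(1+x_1+x_2)]$,

$$\lambda^2\mathcal F=\frac{x_1}{(1+x_1)^2}+\frac{x_1}{1+x_1}\,\frac P{1-P}\left[\frac{x_2}{1+x_2}+\frac{x_2}{(1+x_1)(1+x_1+x_2)}\right]^2>0.3179 .$$

The mean cost is $27/16$. Hence $\lambda^2\mathcal R>0.188$, which exceeds both $\frac43\times0.14$ and $2/11$. ∎

## 6. Conclusion and remarks

We have determined the least overhead of thermometry with photon subtraction, up to universal constants, for all temperatures and costs. When on-off detection is cheap, the rate approaches the ceiling $\mathcal Q/C_P$ uniformly in the temperature, however expensive the full measurement may be. The protocol of [4], by contrast, falls below direct counting as $\lambda\to\infty$, because it then pays for both detections on almost every copy.

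The results also separate the resources involved. At fixed temperature and small $c_S$, the overhead is $\sqrt{2c_S}/\sigma$ times a factor that depends on the class of protocols:

| Protocols | Factor |
|---|---|
| Non-adaptive, any number of copies | $\sqrt2\,\lambda$ |
| Adaptive, one copy at a time | $\Gamma(\lambda)$ |
| Adaptive, any number of copies | of order $\ln(1+\lambda)$ |

Feed-forward and interference together thus reduce the overhead by an unbounded factor, which neither achieves alone. For very hot light and expensive full measurements, they change its order from $\sqrt{c_S}$ to $c_S\ln(1/c_S)$. These separations concern the approach to the ceiling, since one attenuated detector always collects at least a quarter of the QFI.

All the states involved are mixtures of coherent states. As already noted in [4], this is compatible with the nonclassicality theorem of [3], which concerns unitarily encoded parameters and optimized inputs.

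The model excludes dark counts, losses that grow with the depth of the network, multimode detectors, and local oscillators in front of the on-off detectors. The sorting protocol needs large interferometers, and we have not bounded their size. The exact constants in (2) remain open.
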